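# Every m-symmetric operator is sub-Jordan

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helton and Agler proved that every 3-symmetric Hilbert space operator is a restriction of a self-adjoint operator plus a commuting nilpotent of order two. We prove the corresponding theorem in every order. The extension can be chosen with the same norm and the same spectrum, and it has an explicit form. We determine the extremal operators of the class. We also characterize the restrictions of unitary-plus-nilpotent operators of every order, and show that every invertible m-isometry is similar to such a restriction.

## 1. Introduction

Hilbert spaces are complex, and operators are bounded unless stated otherwise. We say that $T$ *extends to* $J$ if $VT=JV$ for some isometry $V$.

An operator $T\in B(H)$ is *$m$-symmetric* if
$$\sum_{k=0}^m(-1)^k\binom mk T^{*k}T^{m-k}=0 .$$
With $\delta(B)=i(BT-T^*B)$ we have
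$$Q(s):=e^{-isT^*}e^{isT}=\sum_{k\ge0}\frac{s^k}{k!}\,\delta^k(I),\qquad s\in\mathbb R .$$
So $T$ is $m$-symmetric exactly when $Q$ is a polynomial of degree less than $m$. In that case $\|e^{isT}\|$ grows polynomially as $s\to\pm\infty$, so $\sigma(T)\subset\mathbb R$. Since $Q\ge0$ on $\mathbb R$, its degree is even. It therefore suffices to consider $m=2n-1$.

A *Jordan operator of order $n$* is a sum $A+N$ with $A=A^*$, $AN=NA$ and $N^n=0$. If $VT=(A+N)V$ with $V$ an isometry, then
$$Q(s)=V^*e^{-isN^*}e^{isN}V, \tag{1}$$
so $T$ is $(2n-1)$-symmetric. The sub-Jordan problem, which goes back to Helton's papers of 1970–72 [H1, H2], asks for the converse:

> Does every $(2n-1)$-symmetric operator extend to a Jordan operator of order $n$?

### Previous results

Helton [H1, H2] obtained Sobolev space models under additional hypotheses. Under such hypotheses he also obtained the extension for $n=2$, using Sturm–Liouville conjugate point theory. Ball and Helton [BH] developed the connection with disconjugacy and constrained spectral factorization. Agler [A1] settled the case $n=2$ in general; my account of his thesis follows [MR, Ru]. He studied the spectra of sub-Jordan operators in [A2]. Matrices and algebraic operators are understood in all orders [AHS, Le].

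McCullough and Russo [MR] characterized the restrictions of operators $U+N$ with $U$ unitary, $UN=NU$ and $N^2=0$, and recovered Agler's theorem from this. Russo [Ru] gave a factorization criterion for commuting tuples, again in order two. Evert and McCullough [EM] recently disproved the Ball–Helton conjecture that Agler's theorem holds for commuting pairs.

To my knowledge, the problem for a single operator was open for every $n\ge3$.

### New results

For a Hilbert space $E$, define $S$ on $E^n$ by
$$S(y_0,\dots,y_{n-1})=(y_1,\dots,y_{n-1},0).$$
A self-adjoint contraction $A$ on $E$ acts diagonally on $E^n$ and commutes with $S$. Put
$$J_n(A)=(A+S)(I+AS)^{-1}=A+(I-A^2)\sum_{k=1}^{n-1}(-A)^{k-1}S^k .$$
This is a Jordan operator of order $n$ with spectrum $\sigma(A)$. It is a contraction, by (4) below.

**Theorem A.** *Let $n\ge1$. For a contraction $T$ the following are equivalent.*

- *(a) $T$ is $(2n-1)$-symmetric.*
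- *(b) $T$ extends to a Jordan operator of order $n$.*
- *(c) $T$ extends to $J_n(A)$ for a self-adjoint contraction $A$ with $\sigma(A)=\sigma(T)$.*

*By scaling, every $(2n-1)$-symmetric operator extends to a Jordan operator of order $n$ with the same norm and the same spectrum.*

Following Agler [A3], call a $(2n-1)$-symmetric contraction *extremal* if its space reduces every extension that is a $(2n-1)$-symmetric contraction. The next theorem shows that the model in Theorem A cannot be reduced further.

**Theorem B.** *Up to unitary equivalence, the extremal $(2n-1)$-symmetric contractions are exactly the operators $J_n(A)\oplus W$, where $A$ is a self-adjoint contraction with $\ker(I-A^2)=0$ and $W$ is a self-adjoint unitary. Either summand may be absent.*

An operator $T$ is an *$m$-isometry* if there is an operator polynomial $Q_T$ of degree less than $m$ with $Q_T(k)=T^{*k}T^k$ for $k=0,1,2,\dots$. For $c>1$ let $M_{n,c}=c\,J_n(1/c)$. This is a unipotent $n\times n$ matrix of norm at most $c$.

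**Theorem C.** *Let $n\ge 1$ and $c>1$. The following are equivalent.*

- *(a) $T$ extends to $U+N$, where $U$ is unitary, $UN=NU$, $N^n=0$ and $\|U+N\|\le c$.*
- *(b) $T$ is a $(2n-1)$-isometry and $Q_T(s+1)\le c^2Q_T(s)$ for all real $s$.*
- *(c) $T$ extends to $U\otimes M_{n,c}$ for some unitary $U$.*

*If $T$ is invertible, one can take $\sigma(U)=\sigma(T)$ in (c). Moreover, every invertible $(2n-1)$-isometry of norm at most $c$ is similar to an operator satisfying (a)–(c).*

For $n=2$, the model in (c) is that of [MR]. Theorem D in Section 7 treats unbounded generators and commuting tuples. Section 8 gives a sharp von Neumann inequality and solves a Sobolev moment problem.

### Method

We use the idea behind Badea and Suciu's construction of 2-isometric liftings of concave operators [BS, Theorem 2.1], which has its roots in Sz.-Nagy–Foias theory. One telescopes an operator inequality into a series of defects plus an asymptotic limit, and builds the larger space from these pieces. For a contraction the identity is
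$$I=\sum_{k\ge0}T^{*k}(I-T^*T)T^k+\lim_{k\to\infty}T^{*k}T^k. \tag{2}$$

Factoring $Q$ directly gives a possibly degenerate norm on a space of jets, in which the nilpotent part need not be bounded. We instead factor the polynomial attached to the defect $I-T^*T$, and rebuild the norm from (2). The resulting extension is a contraction by construction.

Spectral factorization was used in this subject in [BH, MR]. A fixed point argument takes the place of Agler's symmetrization technique, which is described in [MR].

## 2. Covariant factorization

Call a $B(H)$-valued polynomial $R$ on $\mathbb R^d$ a *square* if $R(s)=P(s)^*P(s)$ for a polynomial $P$ with coefficients in $B(H,K)$, for some Hilbert space $K$. Degrees are total degrees. Comparing top homogeneous parts gives $\deg R=2\deg P$.

We use the operator Fejér–Riesz theorem of Rosenblum [Ro] (see also [DR]) in the following form.

**(FR)** *An operator polynomial in one variable that is positive semidefinite on $\mathbb R$ is a square.*

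The usual form says that an operator Laurent polynomial of degree at most $r$ that is positive semidefinite on the unit circle equals $F(z)^*F(z)$ there, with $F$ a polynomial of degree at most $r$. To get (FR) when $\deg R\le2r$, apply this to $(1+s^2)^{-r}R(s)$ with $z=(s-i)/(s+i)$, and put $P(s)=(s+i)^rF(z)$.

**Lemma 1.** *Let $D$ be a unitary or a possibly unbounded self-adjoint operator. Suppose that $DX=XC$, where $C$ and $X$ are bounded and $X$ has dense range. Then $\sigma(D)\subset\sigma(C)$. In particular, $D$ is bounded.*

*Proof.* Let $F$ be the spectral projection of $D$ for a compact set disjoint from $\sigma(C)$. Then $FX$ intertwines $C$ and $D|_{\operatorname{ran}F}$, which are bounded operators with disjoint spectra. By the Sylvester–Rosenblum theorem $FX=0$, so $F=0$. Hence the spectral measure of $D$ is supported in $\sigma(C)$. ∎

**Lemma 2.** *Let $\Sigma$ be a subsemigroup of $\mathbb R^d$ containing $0$, and let $(T(t))_{t\in\Sigma}$ be a semigroup in $B(H)$ with $T(0)=I$. Let $R$ be a square of degree at most $2n-2$ such that*
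$$T(t)^*R(s)T(t)=R(s+t)\qquad(s\in\mathbb R^d,\ t\in\Sigma).$$
*Then there are a Hilbert space $E$, a $B(H,E)$-valued polynomial $P$ of degree less than $n$, and a semigroup of isometries $U(t)$ on $E$ such that*
$$R(s)=P(s)^*P(s),\qquad P(s)T(t)=U(t)P(s+t). \tag{3}$$
*They have the following further properties.*

- *(i) If $T(t)$ is invertible, then $U(t)$ is unitary and $\sigma(U(t))\subset\sigma(T(t))$.*
- *(ii) If $T(\cdot)$ is strongly continuous, so is $U(\cdot)$.*
- *(iii) If $\Sigma=\mathbb R^d$ and $T(t)=e^{i\sum t_jT_j}$ with commuting $T_j\in B(H)$, then $U(t)=e^{i\sum t_jA_j}$ with commuting bounded self-adjoint $A_j$, and $\sigma(A_j)\subset\sigma(T_j)$.*

*Proof.* Let $w(s)=(s^\alpha)_{|\alpha|<n}\in\mathbb C^\nu$ be the vector of monomials. Define $v(s):H\to\mathbb C^\nu\otimes H$ by $v(s)h=w(s)\otimes h$. Consider the set of Gram matrices of $R$:
$$\mathcal G=\{G\in B(\mathbb C^\nu\otimes H):\ G\ge0,\ \ v(s)^*Gv(s)=R(s)\text{ for all }s\}.$$
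It is nonempty because $R$ is a square. It is convex and closed in the weak operator topology.

Choose $s_1,\dots,s_\nu$ so that the vectors $w(s_l)$ form a basis of $\mathbb C^\nu$. The row $\Lambda=[v(s_1)\ \cdots\ v(s_\nu)]$ is invertible, and $\|G^{1/2}\Lambda\|^2\le\sum_l\|R(s_l)\|$ for $G\in\mathcal G$. So $\mathcal G$ is bounded, and hence compact in the weak operator topology.

There are commuting nilpotent matrices $L_j$ with $\partial_jw=L_jw$. The operators
$$C(t)=e^{-\sum t_jL_j}\otimes T(t)$$
form a semigroup and satisfy $C(t)v(s)=v(s-t)T(t)$. For $G\in\mathcal G$,
$$v(s)^*C(t)^*GC(t)v(s)=T(t)^*R(s-t)T(t)=R(s).$$
Thus the maps $G\mapsto C(t)^*GC(t)$ are commuting continuous affine self-maps of $\mathcal G$. By the Markov–Kakutani theorem they have a common fixed point $G$.

Let $E$ be the closure of $\operatorname{ran}G^{1/2}$, and let $X$ be $G^{1/2}$ regarded as a map into $E$. Since $\|XC(t)u\|=\|Xu\|$ for all $u$, the formula
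$$U(t)X=XC(t)$$
defines a semigroup of isometries on $E$. Then $P(s)=Xv(s)$ satisfies (3).

If $T(t)$ is invertible, so is $C(t)$. Then $U(t)$ has dense range and is unitary. Since $\sigma(C(t))=\sigma(T(t))$, Lemma 1 gives (i).

Strong continuity in (ii) is clear on the dense subspace $\operatorname{ran}X$, and so it holds on $E$.

In (iii), Stone's theorem gives self-adjoint generators $A_j$. Differentiating $U(t)X=XC(t)$ gives
$$A_jX=X(I\otimes T_j+iL_j\otimes I).$$
The operator in parentheses has spectrum $\sigma(T_j)$, so Lemma 1 applies. ∎

## 3. The model operators

Let $A$ be a self-adjoint contraction on $E$, and write
$$J=J_n(A)=A+N,\qquad N=(I-A^2)S(I+AS)^{-1}.$$
Define $\pi:E^n\to E$ by $\pi y=y_0$, so that $I-S^*S=\pi^*\pi$. From
$$(I+AS^*)(I+AS)-(A+S^*)(A+S)=(I-A^2)(I-S^*S)$$
we obtain
$$I-J^*J=\Gamma^*\Gamma,\qquad \Gamma=(I-A^2)^{1/2}\pi(I+AS)^{-1}. \tag{4}$$
If $\|A\|<1$, then $J$ has spectral radius less than $1$, and (4) telescopes to
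$$\|y\|^2=\sum_{k\ge0}\|\Gamma J^ky\|^2\qquad(y\in E^n). \tag{5}$$

**Lemma 3.** *Let $T\in B(H)$, and let $A$ be self-adjoint on $E$ with $\|A\|<1$. Suppose that $X_0,\dots,X_{n-1}\in B(H,E)$ satisfy*
$$X_jT=AX_j+X_{j+1}\quad(0\le j<n),\qquad X_n=0. \tag{6}$$
*Then there is $Y\in B(H,E^n)$ with*
$$YT=J_n(A)Y,\qquad \|Yh\|^2=\sum_{k\ge0}\|X_0T^kh\|^2 .$$

*Proof.* Define $O$ on $E^n$ by $Oy=(\Gamma N^jy)_{j=0}^{n-1}$. We have
$$\Gamma N^j=(I-A^2)^{j+1/2}\,\pi S^j(I+AS)^{-j-1}.$$
So $O$ is upper triangular with invertible diagonal entries $(I-A^2)^{j+1/2}$, and $O$ is invertible. Since $N^n=0$, the definition of $O$ gives $OJ=(A+S)O$. Also $\pi O=\Gamma$.

By (6), the column $\mathbf Xh=(X_jh)_{j=0}^{n-1}$ satisfies $\mathbf XT=(A+S)\mathbf X$. Put $Y=O^{-1}\mathbf X$. Then $YT=JY$ and $\Gamma Y=\pi\mathbf X=X_0$. Hence $\Gamma J^kY=X_0T^k$, and (5) gives the norm identity. ∎

## 4. Proof of Theorem A

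Clearly (c) implies (b), and (b) implies (a) by (1). Assume (a).

**Step 1: factor the defect.** Put
$$R(s)=e^{-isT^*}(I-T^*T)e^{isT}=Q(s)-T^*Q(s)T.$$
The first expression shows that $R(s)\ge0$ and that $e^{-itT^*}R(s)e^{itT}=R(s+t)$. The second shows that $R$ is a polynomial of degree at most $2n-2$.

By (FR) and Lemma 2, there are a bounded self-adjoint operator $A_0$ on a space $E$, with $\sigma(A_0)\subset\sigma(T)\subset[-1,1]$, and a polynomial
$$P(s)=\sum_{j<n}\frac{(is)^j}{j!}X_j$$
such that $R=P^*P$ and $P(s)e^{itT}=e^{itA_0}P(s+t)$.

Differentiate the last identity at $t=0$ and compare coefficients. This gives (6) with $A_0$ in place of $A$. Also $X_0^*X_0=R(0)=I-T^*T$.

The sequence $T^{*k}T^k$ decreases strongly to $Z^2$ for some $Z\ge0$. So (2) reads
$$\|h\|^2=\sum_{k\ge0}\|X_0T^kh\|^2+\|Zh\|^2. \tag{7}$$

**Step 2: the series.** For $\varepsilon=\pm1$, let $\Pi_\varepsilon$ be the orthogonal projection onto $\ker(A_0-\varepsilon)$. Iterating (6) gives
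$$\varepsilon^k\,\Pi_\varepsilon X_0T^kh=\sum_{j<n}\binom kj\varepsilon^j\,\Pi_\varepsilon X_jh .$$
The right side is a polynomial in $k$, and the left side tends to $0$ by (7). So both vanish identically, and $\Pi_\varepsilon X_0=0$.

For $r\ge1$, let $F_r$ be the spectral projection of $A_0$ for the set
$$\Big\{\lambda:\ 1-\tfrac1r\le|\lambda|<1-\tfrac1{r+1}\Big\},$$
and let $A_r=A_0|_{\operatorname{ran}F_r}$. Then $\|A_r\|<1$, and the operators $F_rX_j$ satisfy (6) with $A_r$. Lemma 3 gives operators $Y_r$ with
$$Y_rT=J_n(A_r)Y_r,\qquad\|Y_rh\|^2=\sum_k\|F_rX_0T^kh\|^2 .$$
Since $\sum_rF_r=I-\Pi_1-\Pi_{-1}$, it follows that
$$\sum_{r\ge1}\|Y_rh\|^2=\sum_{k\ge0}\|X_0T^kh\|^2. \tag{8}$$

**Step 3: the asymptotic limit.** Since $T^*Z^2T=Z^2$, there is an isometry $W$ on the closure of $\operatorname{ran}Z$ with $WZ=ZT$. For $m=2n-1$ and $g,h\in H$,
$$\sum_j(-1)^j\binom mj\langle W^{m-j}Zh,W^jZg\rangle=\lim_{k\to\infty}\sum_j(-1)^j\binom mj\langle T^{m-j}T^kh,T^jT^kg\rangle=0 .$$
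So $W$ is $m$-symmetric and has real spectrum. The spectrum of a nonunitary isometry is the closed unit disc. Hence $W$ is a unitary with real spectrum, that is, a self-adjoint unitary.

By Lemma 1, $\sigma(W)\subset\sigma(T)$. As $W^2=I$, the operator $J_n(W)$ is a direct sum of $n$ copies of $W$. So $Y_0h=(Zh,0,\dots,0)$ satisfies $Y_0T=J_n(W)Y_0$.

**Step 4: assembly.** Put
$$A=W\oplus\bigoplus_{r\ge1}A_r,\qquad Vh=(Y_0h,Y_1h,Y_2h,\dots).$$
By (7) and (8), $V$ is an isometry. After regrouping coordinates, $VT=J_n(A)V$. By construction $\sigma(A)\subset\sigma(T)$.

Conversely, $\sigma(T)$ is real, so it equals its boundary in $\mathbb C$ and consists of approximate eigenvalues. These are approximate eigenvalues of $J_n(A)$ as well. Thus $\sigma(T)\subset\sigma(J_n(A))=\sigma(A)$. ∎

**Example.** Let $T$ be multiplication by $x$ on $H_0^1(-1,1)$, with $\|f\|^2=\int|f'|^2$. This norm ignores the second entry of the jet $(f',f)$, so it does not directly give a Jordan extension. An embedding into the model $J_2(M_x)$ on $L^2\oplus L^2$ is
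$$Vf=\Big(f'+\frac{xf}{1-x^2},\ \frac f{1-x^2}\Big).$$
That $V$ is isometric is the identity behind the classical sharp inequality $\int|f'|^2\ge\int|f|^2(1-x^2)^{-2}$.

## 5. Proof of Theorem B

Call the operators listed in Theorem B *model operators*. Splitting off $\ker(I-A^2)$ shows that every $J_n(A)$ is a model operator.

**Intertwiners.** Let $J=J_n(A)\oplus W$ and $J'=J_n(A')\oplus W'$ be model operators, and suppose $XJ=J'X$. Write $J=\mathbf A+\mathbf N$ with $\mathbf A=A\oplus W$, and likewise for $J'$. Then
$$e^{-is\mathbf A'}Xe^{is\mathbf A}=e^{is\mathbf N'}Xe^{-is\mathbf N}.$$
The left side is bounded on $\mathbb R$ and the right side is a polynomial, so both are constant. Hence $X\mathbf A=\mathbf A'X$.

It follows that $X$ intertwines the spectral projections for $\{-1,1\}$. So $X=X^\circ\oplus X^u$, where $X^uW=W'X^u$, $X^\circ A=A'X^\circ$ and $X^\circ J_n(A)=J_n(A')X^\circ$. Next,
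$$(I-AJ_n(A))S=J_n(A)-A,\qquad I-AJ_n(A)=(I-A^2)(I+AS)^{-1}.$$
The first identity, applied to $A$ and to $A'$, gives
$$(I-A'J_n(A'))(X^\circ S-S'X^\circ)=0.$$
The second shows that the left factor is injective. Therefore
$$X^\circ S=S'X^\circ. \tag{9}$$

**Model operators are extremal.** Suppose that $X$ above is an isometry. For $y=(0,\dots,0,e)$, (9) gives
$$\|S'^{\,n-1}X^\circ y\|=\|e\|=\|X^\circ y\|.$$
So $X^\circ y=(0,\dots,0,ue)$ for an isometry $u$ with $uA=A'u$. Applying powers of $S'$ shows that $X^\circ=\operatorname{diag}(u,\dots,u)$. Its range reduces both $A'$ and $S'$. The range of $X^u$ is invariant for the self-adjoint operator $W'$, so it reduces $W'$. Thus $\operatorname{ran}X$ reduces $J'$, and $J'^*X=XJ^*$.

Now let $VJ=T'V$, where $V$ is an isometry and $T'$ is a $(2n-1)$-symmetric contraction. By Theorem A, $V'T'=J'V'$ for an isometry $V'$ and a model operator $J'$. Taking $X=V'V$, we get
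$$T'^*V=V'^*J'^*V'V=VJ^*.$$
So $\operatorname{ran}V$ reduces $T'$.

**Extremals are model operators.** By Theorem A, an extremal $T$ is the restriction of a model operator $J$ to the range of an orthogonal projection $X$ commuting with $J$. By (9) and self-adjointness, $X^\circ$ commutes with $S$ and $S^*$. Hence $X^\circ=\operatorname{diag}(p,\dots,p)$ for a projection $p$ commuting with $A$. Therefore $T\cong J_n(A|_{\operatorname{ran}p})\oplus W|_{\operatorname{ran}X^u}$. ∎

## 6. Proof of Theorem C

Write $M=M_{n,c}$. For any $m$-isometry,
$$T^*Q_T(s)T=Q_T(s+1)\qquad(s\in\mathbb R), \tag{10}$$
because both sides are polynomials that agree at $s=0,1,2,\dots$. If $T$ is invertible, (10) gives $Q_T(k)=T^{*k}T^k$ for all $k\in\mathbb Z$. In that case $\sigma(T)$ lies in the unit circle.

**(c) implies (a).** Write $U\otimes M=U\otimes I+U\otimes(M-I)$.

**(a) implies (b).** Let $VT=(U+N)V$. Put $K=I+U^*N$ and $K^s=\sum_{j<n}\binom sj(U^*N)^j$. Then $(U+N)^k=U^kK^k$, so $T$ is a $(2n-1)$-isometry with
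$$Q_T(s)=V^*(K^s)^*K^sV. \tag{11}$$
Since $K^{s+1}=KK^s$ and $\|K\|=\|U+N\|\le c$, (b) follows.

**(b) implies (c).** The polynomial $R(s)=Q_T(s)-c^{-2}Q_T(s+1)$ is a square by (FR). By (10), Lemma 2 applies to the semigroup $(T^k)_{k\ge0}$. It gives $R=P^*P$ and $P(s)T=UP(s+1)$, with $U$ an isometry on a space $E$. If $U$ is not unitary, enlarge $E$ and replace $U$ by a unitary extension. Since $c^{-2k}Q_T(k)\to0$, telescoping gives
$$\|h\|^2=\sum_{k\ge0}c^{-2k}\|P(k)h\|^2. \tag{12}$$

Let $\mathcal P$ be the space of scalar polynomials of degree less than $n$, with $\|p\|^2=\sum_{k\ge0}c^{-2k}|p(k)|^2$. Let $\tau p=p(\cdot+1)$. By (12), $Vh=P(\cdot)h$ is an isometry into $E\otimes\mathcal P$, and $VT=(U\otimes\tau)V$.

It remains to identify $\tau$. Take $\Gamma$ from (4) for the scalar $A=1/c$, and put $M^s=\sum_{j<n}\binom sj(M-I)^j$. By (5), the map $y\mapsto(s\mapsto\Gamma M^sy)$ is an isometry from $\mathbb C^n$ to $\mathcal P$. It is onto by dimension, and it intertwines $M$ with $\tau$. This proves (c).

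If $T$ is invertible, Lemma 2(i) shows that $U$ was already unitary, with $\sigma(U)\subset\sigma(T)$. The reverse inclusion holds because $\sigma(T)$ lies in the circle and so consists of approximate eigenvalues.

**Similarity.** Let $T$ be an invertible $(2n-1)$-isometry with $\|T\|\le c$. Let $\beta$ be the $2n$-fold convolution power of $1_{[0,1]}$, a cardinal B-spline. It is continuous, positive on $(0,2n)$ and zero elsewhere. Its Fourier transform vanishes to order $2n$ at $2\pi k$ for every integer $k\neq0$.

For $0\le r<2n$, the function $s\mapsto\sum_{j\in\mathbb Z}\beta(j-s)(j-s)^r$ is continuous and 1-periodic. Its Fourier coefficients are the numbers $\int\beta(u)u^re^{-2\pi iku}\,du$, which vanish for $k\ne0$. So it is the constant $\int\beta(u)u^r\,du$. Expanding $Q_T$ about $s$ now gives
$$\widetilde Q(s):=\int\beta(u)\,Q_T(s+u)\,du=\sum_{j\in\mathbb Z}\beta(j-s)\,T^{*j}T^j .$$

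The integral shows that $\widetilde Q$ is a polynomial of degree at most $2n-2$ with $T^*\widetilde Q(s)T=\widetilde Q(s+1)$. The sum shows that $B=\widetilde Q(0)$ is positive and invertible, and that
$$\widetilde Q(s+1)=\sum_j\beta(j-s)\,T^{*j}(T^*T)T^j\le c^2\widetilde Q(s).$$
So $B^{1/2}TB^{-1/2}$ is a $(2n-1)$-isometry with polynomial $B^{-1/2}\widetilde QB^{-1/2}$, and it satisfies (b). ∎

**Remarks.** For an invertible $m$-isometry, $Q_T\ge0$ on $\mathbb Z$, so $Q_T$ has even degree. The similarity statement therefore covers invertible $m$-isometries for all $m$.

Similarity cannot be replaced by unitary equivalence. Take an orthogonal basis $(e_k)_{k\in\mathbb Z}$ with $\|e_k\|^2=(k-\frac13)(k-\frac23)$. The shift $Te_k=e_{k+1}$ is an invertible 3-isometry with $\langle Q_T(\frac12)e_0,e_0\rangle<0$. This is incompatible with (11) for every $n$.

## 7. Groups and commuting tuples

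**Theorem D.** *Let $(T(t))_{t\in\mathbb R^d}$ be a strongly continuous group such that $Q(t)=T(t)^*T(t)$ is a polynomial of degree at most $2n-2$. The following are equivalent.*

- *(a) There is an isometry $V$ with $VT(t)=U(t)e^{i\sum t_jN_j}V$. Here $U(\cdot)$ is a strongly continuous unitary group, and the $N_j$ are bounded operators that commute with each other and with $U(\cdot)$, with $N^\alpha=0$ for all multi-indices $|\alpha|=n$.*
- *(b) For some $a>0$, the polynomial $R_a=\prod_{j=1}^d(a-\partial_j)\,Q$ is a square.*

*For $d=1$ these conditions always hold. If they hold and $T(\cdot)$ has bounded generators, then $U(\cdot)$ can be chosen with bounded generators.*

For $d=1$ this extends Stone's theorem to groups of $m$-isometries. For $d\ge2$ it gives a criterion of Russo's type in every order. Some condition is needed there, by [EM].

*Proof.* Assume (a). Put $P_0(s)=e^{i\sum s_jN_j}V$ and $\delta_j(B)=i(BN_j-N_j^*B)$. Then $Q=P_0^*P_0$, and
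$$R_a=P_0^*B_aP_0,\qquad B_a=\Big(\prod_j(a-\delta_j)\Big)(I)=a^dI+O(a^{d-1}).$$
The operator $B_a$ is self-adjoint, so it is positive for large $a$. This gives (b).

Assume (b). Differentiating $T(t)^*Q(s)T(t)=Q(s+t)$ in $s$ shows that $R_a$ satisfies the hypothesis of Lemma 2. Take $P$ and $U(\cdot)$ from that lemma. Integration by parts in each variable gives a continuous version of (2):
$$\|h\|^2=\int_{[0,\infty)^d}e^{-a(s_1+\dots+s_d)}\,\|P(s)h\|^2\,ds .$$
So $Vh=P(\cdot)h$ is an isometry into the space of $E$-valued polynomials of degree less than $n$, with this weighted norm. That space is the tensor product of $E$ with a finite-dimensional Hilbert space. On it, let $U(t)$ act on values, and let $N_j=-i\partial_j$. Then $e^{i\sum t_jN_j}$ is translation by $t$, and (3) gives (a). The statement on bounded generators is Lemma 2(iii).

If $d=1$, then $R_a(s)=T(s)^*(a-Q'(0))T(s)\ge0$ for $a>\|Q'(0)\|$. So (b) follows from (FR). ∎

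## 8. Two consequences

**Corollary E.** *If $T$ is a $(2n-1)$-symmetric contraction and $p$ is a scalar or matrix polynomial, then*
$$\|p(T)\|\le\max_{\lambda\in\sigma(T)}\|p(J_n(\lambda))\|.$$
*Equality holds for all $p$ when $T=J_n(A)$.*

*Proof.* By the spectral theorem, $\|p(J_n(A))\|=\max_{\lambda\in\sigma(A)}\|p(J_n(\lambda))\|$. Now apply Theorem A(c). ∎

The next statement solves the Sobolev moment problem in every order when multiplication by $x$ is bounded. See [H1] for representations under additional hypotheses, and [SW] for the first-order problem.

**Corollary F.** *Let $\langle\cdot,\cdot\rangle$ be a positive semidefinite Hermitian form on $\mathbb C[x]$ with $\langle xp,xp\rangle\le c^2\langle p,p\rangle$ for all $p$, where $c>0$. There is a finite positive semidefinite $n\times n$ matrix measure $(\mu_{ij})$ on $[-c,c]$ with*
$$\langle p,q\rangle=\sum_{i,j=0}^{n-1}\int p^{(i)}\,\overline{q^{(j)}}\,d\mu_{ij}$$
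*if and only if*
$$\sum_{r=0}^{2n-1}(-1)^r\binom{2n-1}r\langle x^{k+2n-1-r},x^{l+r}\rangle=0\qquad\text{for all }k,l\ge0 .$$

*Proof.* The condition is necessary because $\partial_x^i\partial_y^j\big[(x-y)^{2n-1}x^ky^l\big]$ vanishes on $x=y$ whenever $i+j\le2n-2$.

Conversely, the condition says that multiplication by $x$ is $(2n-1)$-symmetric on the Hilbert space defined by the form. By Theorem A it extends, through an isometry $V$, to a Jordan operator $A+N$ of order $n$ with $\sigma(A)\subset[-c,c]$. Put $\xi_j=N^jV1/j!$. Taylor's formula gives
$$Vp=p(A+N)V1=\sum_{j<n}p^{(j)}(A)\xi_j .$$
Take $\mu_{ij}=\langle F(\cdot)\xi_i,\xi_j\rangle$, where $F$ is the spectral measure of $A$. ∎
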